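\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sred}{\mathcal S_{reduce}}
\newcommand{\Scov}{\mathcal S_{cover}}

\title{The strong perfect matching game on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the strong perfect matching game, Red and Blue alternately claim edges of a graph. Red starts, and whoever first owns a perfect matching wins. Ferber and Pfister showed that Red w.h.p.\ wins on $G(n,p)$ when $p$ is constant, and asked about sparser boards.

We prove that Red w.h.p.\ wins whenever $n^{-2/3+\varepsilon}\le p\le 1-\varepsilon$. If Blue wastes no move, she wins by claiming all but one edge of a perfect matching and then making an unbroken series of threats. We also show that $2/3$ is the best possible exponent for a win of this kind.
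\end{abstract}

\section{Introduction}

A \emph{strong game} is given by a finite board and a family of winning subsets of it. Two players, \emph{Red} and \emph{Blue}, alternately claim one free element of the board, and Red moves first. The first player to own a whole winning set wins, and the game is drawn if neither does. In the \emph{perfect matching game} the board is the edge set of an $n$-vertex graph, and the winning sets are its matchings with $\lfloor n/2\rfloor$ edges.

By strategy stealing, Blue never has a winning strategy. That argument cannot tell a win from a draw, and enlarging the family of winning sets may turn a win for Red into a draw (see \cite{Beck}). Moreover, since the second player cannot win, a winning strategy for Red has to exploit a lead of a single move.

Much more is known about \emph{Maker--Breaker games}, in which one player builds and the other only obstructs. Their study on random graphs was begun by Stojakovi\'c and Szab\'o \cite{SS}. Ben-Shimon, Ferber, Hefetz and Krivelevich \cite{BFHK} proved that Maker w.h.p.\ can build a perfect matching as soon as the random graph process has minimum degree two. Clemens, Ferber, Krivelevich and Liebenau \cite{CFKL} showed that $n/2+o(n)$ moves suffice when $p\ge \ln^K n/n$ and $K>12$. An error of $o(n)$ moves is, however, far too large for the strong game.

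On $K_n$, Maker needs at most $n/2+1$ moves \cite{HKSS}. Ferber and Hefetz \cite{FH,FH2} turned fast strategies of this kind into wins for Red in the perfect matching, Hamilton cycle and $k$-connectivity games. Ferber and Pfister \cite{FP} then proved that Red w.h.p.\ wins the perfect matching game on $G(n,p)$ for every constant $0<p\le1$. Their proof partitions the board into cliques of growing size, and they asked for an extension to small $p$. We know of no later progress on this question. Our main result allows $p$ to be polynomially small, down to densities at which the board has no $K_4$ through a typical edge and no $K_5$ at all.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$ be fixed and let $n^{-2/3+\varepsilon}\le p\le 1-\varepsilon$. Then w.h.p.\ Red has a winning strategy in the perfect matching game on $G\sim G(n,p)$.
\end{theorem}

Boards with $p>1-\varepsilon$ are already handled by the strategy of \cite{FP}, since the partition it needs survives the addition of edges.

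The exponent $2/3$ has a meaning in the game. Let $n$ be even. A \emph{threat} is a free edge that would complete a perfect matching for Red. We say that Red \emph{wins by a sprint} if her first $n/2-1$ edges form a matching and, from move $n/2-1$ on, each of her moves either wins or leaves a threat. The threshold for such wins is $n^{-2/3+o(1)}$, in the following sense.

\begin{theorem}\label{thm:sprint}
Let $\varepsilon>0$ be fixed, let $n$ be even and let $G\sim G(n,p)$. Then w.h.p.\ the following hold.
\begin{description}
\item[$(i)$] If $n^{-2/3+\varepsilon}\le p\le1-\varepsilon$, then Red has a winning strategy that wins by a sprint whenever Blue's first $n/2-2$ edges form a matching.
\item[$(ii)$] If $p\le n^{-2/3-\varepsilon}$, then Blue can open with $o(n)$ independent edges so that Red cannot win by a sprint, provided that he claims a threat whenever there is one.
\end{description}
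\end{theorem}

Part $(ii)$ does not say that Blue can draw. We do not determine the outcome of the game between the Maker--Breaker threshold and $n^{-2/3}$.

We take from \cite{FH,FP} the comparison of the two players' wasted moves, and the use of a vertex already touched by Blue as a trap. Finishing inside a reserved vertex set when Blue has wasted many moves follows \cite{CFKL}, and one step uses the box game of Chv\'atal and Erd\H os \cite{CE}. Lemma~\ref{lem:prune} is in the spirit of the pruning arguments and flexible bipartite graphs of Montgomery \cite{Mon}. The exponent $2/3$ also governs the Connector--Breaker game \cite{CKM}. The main new ingredients are the gadgets of Section~\ref{sec:gadgets}, which replace cliques, and a way of forcing Blue to create many traps.

\subsection{Notation and terminology}

We write $R$ and $B$ for the current graphs of Red and Blue. For a graph $H$, let $e(H)$ be its number of edges and $\nu(H)$ its matching number. The \emph{waste} of $H$ is $w(H)=e(H)-\nu(H)$. An edge of $H$ is \emph{isolated} if it meets no other edge of $H$. Two vertex sets are \emph{joined} if there is an edge between them. We assume throughout that $n$ is large, and we use Chernoff's inequality (see \cite{JLR}) freely.

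If the number of vertices is odd, Red ignores one of them. Thus, in proving Theorem~\ref{thm:main}, we let $G\sim G(n,p)$ have a vertex set $V$ of even size $n$, and we allow the board one further vertex, which only Blue uses. Each player needs a matching with $n/2$ edges. After decreasing $\varepsilon$ we may assume that $\varepsilon\le1/100$ and $2q\le p\le1-\varepsilon$, where
\[
q=n^{-2/3+\varepsilon}.
\]
We also put
\[
\lambda=\lceil\ln n\rceil,\qquad m=\lceil(\ln\ln n)^2/p\rceil,\qquad f=\lceil\lambda^5/p\rceil .
\]

\section{Preliminaries and tools}

\subsection{Waste and matchings}

\begin{lemma}\label{lem:waste}
\begin{description}
\item[$(i)$] If $H$ and $H'$ are edge-disjoint, then $w(H\cup H')\ge w(H)+w(H')$.
\item[$(ii)$] If $N$ is the set of isolated edges of $H$, then $w(H-N)=w(H)$ and $e(H-N)\le 3w(H)$.
\item[$(iii)$] Suppose that Red owns a perfect matching after her $T$th move, and that just before this move $T\le n/2+w(B)$. Then Red wins.
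\end{description}
\end{lemma}

\begin{proof}
Part $(i)$ holds because $\nu$ is subadditive. For $(ii)$, a connected graph with $e\ge2$ edges has matching number at most $\lfloor(e+1)/2\rfloor\le 2e/3$. In $(iii)$ we have $\nu(B)=T-1-w(B)<n/2$.
\end{proof}

We use the following standard form of Hall's theorem.

\begin{lemma}\label{lem:hall}
Consider a bipartite graph with parts of equal size, and a number $a$. Suppose that every subset of a part with at most $a$ vertices has at least as many neighbours as vertices. Suppose also that any two sets of more than $a$ vertices in opposite parts are joined. Then the graph has a perfect matching.
\end{lemma}

\begin{proof}
Otherwise there are sets $A,A'$ in opposite parts that are not joined, with $|A|+|A'|$ larger than the size of a part. Each has fewer neighbours than vertices, so both have more than $a$ vertices. This is a contradiction.
\end{proof}

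The next lemma finds a bipartite graph that can absorb an arbitrary set of leftover vertices.

\begin{lemma}\label{lem:prune}
Consider a bipartite graph with parts $X_0$ and $Y_0\cup L_0$, where $|X_0|=7m$, $|Y_0|=4m$ and $Y_0\cap L_0=\emptyset$. Suppose that any two $m$-sets in opposite parts are joined. Then one can delete fewer than $m$ vertices from each part so that the remaining sets $X,Y,L$ have the following property. The number $t=|X|-|Y|$ lies between $2m$ and $4m$, and for every $t$-set $S\subseteq L$ there is a perfect matching between $X$ and $Y\cup S$.
\end{lemma}

\begin{proof}
Start with $X=X_0$, $Y=Y_0$ and $L=L_0$. As long as possible, delete a set $A$ of at most $m$ vertices of one of two types: $A\subseteq X$ with fewer than $|A|$ neighbours in $Y$, or $A\subseteq Y\cup L$ with fewer than $|A|$ neighbours in $X$. Let $D$ and $D'$ be the sets deleted so far from the first and the second part. At all times $D$ has at most $|D|$ neighbours in $Y$, and $D'$ has at most $|D'|$ neighbours in $X$.

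Suppose that one of $D,D'$ reaches size $m$. At the first such moment it has fewer than $2m$ vertices, and the other has fewer than $m$. It therefore has more than $4m-m-2m=m$ non-neighbours in the opposite part, which is impossible. So the process stops with $|D|,|D'|<m$, and Lemma~\ref{lem:hall} applies to $X$ and $Y\cup S$ with $a=m$.
\end{proof}

\subsection{Partitioning the board}\label{sec:partition}

We generate $G$ together with three edge-disjoint subgraphs. Independently, each pair of vertices is put into $G_1$, $G_2$, $G_3$ or the rest of $G$ with probability $p/4$, $p/4$, $q$ or $p/2-q$, respectively. Before doing so, we fix the following pairwise disjoint subsets of $V$:
\begin{itemize}
\item sets $V_0$ and $V_1$ of size $\lfloor n/4\rfloor$;
\item sets $F_0,F',F''$ and $L_1,\dots,L_{3\lambda^6}$ of size $f$, called \emph{reservoirs};
\item sets $Y_1,\dots,Y_{3\lambda^6}$ of size $4m$.
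\end{itemize}
The sets $Y_i\cup L_i$ are called \emph{blocks}. We divide them into three \emph{classes} of $\lambda^6$ blocks each.

\begin{lemma}\label{lem:props}
W.h.p.\ the following hold.
\begin{description}
\item[(P1)] Every $S\subseteq V$ with $|S|\ge\lambda^2/p$, and every $S\subseteq L_i$ with $|S|\ge m$, spans at least $p|S|^2/16$ edges of $G_1$.
\item[(P2)] For every $m$-set $S$, all but at most $n/10$ vertices have at least $pm/8$ neighbours in $S$ in the graph $G_1$.
\item[(P3)] If a set $X_0$ of size $7m$ avoids all blocks of some class, then this class has a block in which every $m$-set is joined in $G_1$ to every $m$-subset of $X_0$.
\item[(P4)] $G[V_0]$ contains an induced matching $J$ with $500m$ edges.
\end{description}
\end{lemma}

\begin{proof}
A set of size $k$ violates (P1) with probability $e^{-\Omega(pk^2)}$. There are at most $n^k$ such sets in $V$, and $e^{O(k\ln\lambda)}$ of them in the sets $L_i$ when $k\ge m$. Since $pm/\ln\lambda\to\infty$, a union bound gives (P1).

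For (P2), the vertices outside $S$ have too few neighbours independently, each with probability $o(1)$. So more than $n/11$ of them do so with probability at most $e^{-n}$, and there are only $e^{o(n)}$ sets $S$.

In (P3), for fixed $X_0$, a given block fails with probability at most
\[
2^{7m}\binom{f+4m}{m}e^{-pm^2/4}\le e^{-m},
\]
independently of the other blocks. Now use $3n^{7m}e^{-m\lambda^6}=o(1)$.

For (P4), note that $(1-p)^{1000m}\ge e^{-1000pm/\varepsilon}=n^{-o(1)}$. By Chernoff's inequality and a union bound, for every set $A$ of at most $1000m$ vertices, at least $n^{0.9}$ vertices of $V_0\setminus A$ have no $G$-neighbour in $A$. These span an edge by (P1), so $J$ can be chosen greedily.
\end{proof}

We choose $J$ as a function of $G[V_0]$. Let $Z$ be the union of $V(J)$, the reservoirs and the sets $Y_i$. Then $|Z|\le4\lambda^{11}/p=o(n)$.

Red will use $G_2$ to keep Blue from cutting vertices off from the reservoirs. For a vertex $v$ and a reservoir $F$, a \emph{$(v,F)$-box} is a star in $G_2$ with centre $v$ and ten leaves, all in $F$.

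\begin{lemma}\label{lem:boxes}
W.h.p.\ one can choose $\lambda^4$ many $(v,F)$-boxes for every $v\in V$ and every reservoir $F$, with all boxes edge-disjoint, so that the following hold.
\begin{description}
\item[(B1)] Let $F$ be a reservoir and let $A\subseteq V$. Select one leaf from every $(v,F)$-box with $v\in A$. Then at least $\min\{\lambda^2|A|,f/100\}$ distinct vertices are selected.
\item[(B2)] If $A\subseteq F'$ and $A'\subseteq F''$ each have at least $f/200$ vertices, then some box has its centre in one of these sets and all its leaves in the other.
\end{description}
\end{lemma}

\begin{proof}
Fix an orientation of the complete graph on $V$ in which every vertex has at least $f/3$ out-neighbours in every reservoir; a random orientation will do. W.h.p., for all $v$ and $F$, at least $10\lambda^4$ of these out-neighbours are adjacent to $v$ in $G_2$. Choose $10\lambda^4$ of them at random, in random order, and cut this sequence into boxes. The boxes are edge-disjoint. Conditioned on the choice being possible, the sequence is a uniformly random sequence of distinct out-neighbours of $v$ in $F$, and the sequences for different pairs $(v,F)$ are independent.

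Let $D\subseteq F$ have size less than $\min\{\lambda^2|A|,f/100\}$. Given the earlier boxes, a $(v,F)$-box has a leaf in $D$ with probability at most $10|D|/(f/3-10\lambda^4)\le0.4$. So all the boxes in (B1) do so with probability at most $0.4^{\lambda^4|A|}$. For a given value of $|A|$ there are $e^{O(\lambda^3|A|)}$ choices of $F$, $A$ and $D$. This proves (B1).

For (B2), take $|A|=|A'|=a=\lceil f/200\rceil$. By symmetry, assume that at least half of the pairs are oriented from $A$ to $A'$. Then at least $a/4$ vertices $v\in A$ have at least $a/4$ out-neighbours in $A'$. Each $(v,F'')$-box of such a vertex has all its leaves in $A'$ with conditional probability at least $10^{-30}$. The failure probability is thus $e^{-\Omega(\lambda^4f)}$, and there are at most $4^f$ pairs $A,A'$.
\end{proof}

From now on, ``box'' means one of the chosen boxes.

\subsection{Gadgets}\label{sec:gadgets}

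Let $M$ be a matching owned by Red, and let $xy$ be an edge with $x,y\notin V(M)$. A \emph{gadget} for $xy$ is a sequence of distinct edges
\[
e_0=xy,\ c_1,\ e_1,\ \dots,\ c_k,\ e_k,\ e_k'
\]
outside $M$ with the following property. For every $i$, the graph $M+c_1+\dots+c_i+e_i$ contains an $M$-augmenting path from $x$ to $y$, and so does $M+c_1+\dots+c_k+e_k'$.

Suppose that all edges of a gadget are free, and call $e_0$ its \emph{live} edge. Red can answer Blue's moves in the gadget as follows.
\begin{itemize}
\item If Blue claims the live edge $e_i$ with $i<k$, she claims $c_{i+1}$, and $e_{i+1}$ becomes live.
\item If Blue claims the live edge $e_k$, she claims $e_k'$.
\item If Blue claims any other edge of the gadget, she claims the live edge.
\end{itemize}
Once Red has claimed a live edge or $e_k'$, she owns an augmenting path from $x$ to $y$. We then call the gadget \emph{settled}, and she stops answering in it. Until then, the live edge and all later edges are free after each answer. So, whenever she has no answer to make, Red can settle the gadget in one move.

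Blue could destroy any gadget fixed before the game. We therefore prepare large structures from which gadgets can be extracted later. Let
\[
h=\lceil4/\varepsilon\rceil,\qquad r=\lceil n^{1/(3h)}\rceil\le n^{\varepsilon/10},\qquad s=(2r)^h=\Theta(n^{1/3}).
\]
A \emph{$(u,v)$-tree} is a rooted tree of depth $h$ in which every non-leaf has $2r$ children. Its nodes are labelled by ordered pairs of vertices, and the root has label $(u,v)$. Each child of a node labelled $(z,z')$ comes with an edge $ab$, its \emph{page}, such that $za,ab,bz'\in G_3$. This child has label $(z',b)$. The $2r$ pages of the children of a node are grouped into $r$ pairs. The second entries of the labels of the $s$ leaves are the \emph{tips} of the tree.

A \emph{system} for an edge $xy$ consists of an $(x,y)$-tree $T_1$, two $(y,x)$-trees $T_2,T_3$, and $s\lambda$ pairs of \emph{closing pages}. A closing page is an edge $ab\in G_3$ with designated tips $t_1,t_2,t_3$ of $T_1,T_2,T_3$ such that $t_1a,bt_2,bt_3\in G_3$. All pages of a system are vertex-disjoint and avoid $x$ and $y$. By the \emph{vertices} of a system we mean the vertices of its pages.

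Suppose that $M$ avoids $x,y$ and contains a closing page $ab$, together with all pages on the three branches leading to its tips. This yields a gadget for $xy$, as follows. Let one branch have labels $(z_0,z_1),\dots,(z_h,z_{h+1})$ and pages $a_iz_i$ for $2\le i\le h+1$. For $i=2,\dots,h+1$, list $z_{i-2}a_i$ as the next edge $c_j$, and $z_{i-1}z_i$ as the next edge $e_j$. The latter edge joins the current ends of the disjoint alternating paths $z_0a_2z_2a_4z_4\dots$ and $z_1a_3z_3\dots$, so it completes an augmenting path. Do this for the three branches in turn. Now $t_1$ is reached by an alternating path from one of $x,y$, while $t_2$ and $t_3$ are reached from the other. So we can finish with $c_k=t_1a$, $e_k=bt_2$ and $e_k'=bt_3$, where $k=3h+1$.

\begin{lemma}\label{lem:systems}
W.h.p.\ $G_1[Z]$ has at most $n^{2/3}$ edges, and each of them can be given a system so that the following hold.
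\begin{description}
\item[(S1)] The pages of all systems are pairwise vertex-disjoint and lie in $V_1$. There are $o(n)$ of them.
\item[(S2)] If at least $50^{-h}s$ tips are marked in each tree of a system, then more than $3s$ of its pairs of closing pages have all six designated tips marked.
\end{description}
\end{lemma}

\begin{proof}
Expose all pairs that avoid $V_1$. W.h.p.\ $G_1[Z]$ has maximum degree at most $\lambda^{12}$, and hence at most $\lambda^{23}/q\le n^{2/3}$ edges. Altogether we need $O(\lambda^{24}s/q)=O(\lambda^{24}n^{1-\varepsilon})=o(n)$ pages.

Let $K=\lceil n^{\varepsilon/2}\rceil$ and $\theta=q/K=\Theta(n^{-2/3+\varepsilon/2})$. Give every pair meeting $V_1$ an infinite sequence of independent trials with success probability $\theta$. Couple these with $G_3$ so that the pair lies in $G_3$ whenever one of its first $K$ trials succeeds. To \emph{test} a pair is to reveal its next trial. We build the systems from successful tests, and check at the end that no pair was tested more than $K$ times. Split $V_1$ into two halves. Each half always has at least $n/10$ vertices that are not yet used in pages.

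We shall repeatedly test all pairs between two sets $A,A'$ and look for a matching of $j\le\frac12\min\{|A|,|A'|\}$ successes. If there is none, then by K\H onig's theorem the successes have a vertex cover of size less than $j$. This has probability at most
\begin{equation}\label{eq:konig}
n^j\exp(-\theta|A||A'|/4).
\end{equation}

To find the children of a node labelled $(z,z')$, test $z$ with all unused vertices of the first half, and $z'$ with all unused vertices of the second. Let $A$ and $A'$ be the sets of successes. With probability $1-n^{-\omega(1)}$ both have size $\Omega(n\theta)$, and then $\theta|A||A'|=\Omega(n^{3\varepsilon/2})$. By \eqref{eq:konig}, we find $2r$ pages between them with probability $1-n^{-\omega(1)}$.

To find the closing pages of a system, test the tips of $T_1$ with the unused vertices of the first half, and the tips of $T_2$ and $T_3$ with those of the second. Let $A$ consist of the vertices with a success in $T_1$, and $A'$ of those with a success in both $T_2$ and $T_3$. Since $s\theta=\Theta(n^{-1/3+\varepsilon/2})$, with probability $1-n^{-\omega(1)}$ we have
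\[
|A|=\Omega(n^{2/3+\varepsilon/2}),\qquad |A'|=\Omega(n^{1/3+\varepsilon}),\qquad \theta|A||A'|=\Omega(n^{1/3+2\varepsilon}).
\]
By \eqref{eq:konig} we find $2s\lambda$ pages, again with probability $1-n^{-\omega(1)}$. We select and pair them without looking at which tips gave the successes. Then we designate each tip uniformly among the successful ones. By symmetry, the designated tips are independent and uniformly distributed. For a fixed marking as in (S2), each pair therefore has six marked tips with probability at least $50^{-6h}$, independently of the other pairs. So this marking violates (S2) with probability $e^{-\Omega(s\lambda)}$, and a system has at most $8^s$ markings.

It remains to count tests. A vertex acts as $z$, as $z'$ or as a tip in at most $3\lambda^{12}+2r+1\le K/4$ searches. This accounts for at most $K/2$ tests of any pair. A given pair lies between $A$ and $A'$ with conditional probability at most $\theta^2$ in a search for children, and at most $(s\theta)^3$ in a search for closing pages. The sum of these bounds over all searches is at most $n\theta^2+n^{2/3}(s\theta)^3\le n^{-1/4}$. Hence the pair receives ten or more such tests with probability at most $n^{-5/2}$, and w.h.p.\ no pair does.
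\end{proof}

\begin{lemma}\label{lem:extract}
Fix systems as in Lemma~\ref{lem:systems}. Consider a position in which Red's matching $M$ contains a page from every pair, and in which pages are her only edges of $G_3$ that meet $V_1$. Suppose that $U=V\setminus V(M)$ is contained in $Z$. Let $N$ be the set of isolated edges of $B$, and call a vertex \emph{usable} if it lies on an edge of $N$ that avoids $U$.

Then there is a set $Q_0$, consisting of one end of each edge of $N$ that avoids $U$, with the following property. Let $xy$ be an edge of $G_1[U]$ whose system has fewer than $r/100$ unusable vertices. Then this system contains a gadget for $xy$ whose edges other than $xy$ are free and meet $Q_0$.
\end{lemma}

\begin{proof}
Choose the ends independently and uniformly at random. Consider a non-leaf node in a system as in the statement. At least $0.99r$ of its children have a page in $M$ with two usable ends. Each page is joined by edges of $N$ to at most two other pages, so among these pages there are $0.33r$ of which no two are so joined. They lie inside $Q_0$ independently, each with probability $1/4$. Hence at least $r/25$ of them do, except with probability $e^{-\Omega(r)}$. Fix $Q_0$ so that this holds at all such nodes.

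Mark a tip if all pages on its branch belong to $M$ and lie inside $Q_0$. Each tree has at least $(r/25)^h=50^{-h}s$ marked tips. By (S2), more than $3s$ closing pages in $M$ have three marked tips. Every marked tip has degree one in $B$, so one of these closing pages has no Blue edge to its tips. Take the corresponding gadget. Its last three edges meet $Q_0$ and are not Blue's. Each of its other edges, apart from $xy$, joins $Q_0$ to $Q_0\cup U$, and Blue has no such edge. None of these edges is a page, so none is Red's.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Lemma~\ref{lem:waste}, Red may spend one extra move for each move that Blue wastes. She first claims pages and matches everything outside $Z$. She then claims edges of the induced matching $J$. Blue cannot cover their ends as quickly as she does, so he must either waste moves or touch many vertices that she has not yet covered. These vertices supply a set $X$ of traps. Red arranges that every edge she needs at the very end meets $X$ and has a gadget. Blue's moves in the gadgets are then wasted, and each of them costs Red only one answer.

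\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $G$ has the properties in Lemmas~\ref{lem:props}, \ref{lem:boxes} and~\ref{lem:systems}. We describe Red's strategy, check that she can follow it, and then count her moves. We let play continue even if Blue completes a matching with $n/2$ edges; the count will show that he does not. Red forfeits if she cannot follow the strategy or has not finished within $n$ rounds. In particular, we may assume that $e(B)\le n$.

Red maintains a matching $M\subseteq R$. A vertex of $V$ is \emph{covered} if it lies in $V(M)$, and $U$ denotes the current set of uncovered vertices. If Red is told to claim an edge that she already owns, she saves the move and passes to the next instruction.

Two rules take priority over all other instructions.
\begin{description}
\item[Box rule.] Initially all reservoirs are \emph{guarded}. If Blue claims his ninth edge in a $(v,F)$-box with $F$ guarded, and the tenth edge is free, then Red claims it.
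\item[Gadget rule.] Once gadgets have been chosen in Stage IV, Red answers Blue's moves in unsettled gadgets as in Section~\ref{sec:gadgets}.
\end{description}
Moves made under these rules are \emph{answers}, and Red's other moves are \emph{ordinary}. The boxes and gadgets will be pairwise edge-disjoint, so the rules never conflict. Between two consecutive ordinary moves, Blue makes exactly one move that is not answered. Also, every box of a guarded reservoir always contains an edge that is not Blue's.

The strategy uses two substrategies, described below. The first, $\Sred(S,t)$, covers vertices of $S$, two at a time, until at most $t$ of them are uncovered. The second, $\Scov(S,F)$, covers all of $S$, using partners from the reservoir $F$.

\medskip
\noindent\textbf{Overall strategy.}

\smallskip
\textbf{Stage I:} Red claims one page from every pair and adds it to $M$. If Blue claims a page from a pair in which she has none, she takes the other page at once.

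\smallskip
\textbf{Stage II:} Red plays $\Sred(U\setminus Z,\lambda^2/p)$ and then $\Scov(U\setminus Z,F_0)$. From now on $U\subseteq Z$.

\smallskip
\textbf{Stage III:} As long as some edge of $J$ has both ends uncovered and untouched by Blue, Red claims such an edge and adds it to $M$.

On her first ordinary turn at which there is no such edge, let $N$ be the set of isolated edges of $B$, and let $w_0=w(B)$. These are not updated later. If $w_0>\lambda^{10}/p$, she goes to Stage M. Otherwise she goes to Stage IV.

\smallskip
\textbf{Stage IV:} Without making a move, Red chooses a block $Y_i\cup L_i$ and sets $X\subseteq U\setminus(Y_i\cup L_i)$, $Y\subseteq Y_i$, $L\subseteq L_i$ and $Q_0\subseteq V(N)$. Writing $Q=X\cup Q_0$ and $t=|X|-|Y|$, she ensures the following.
\begin{description}
\item[(a)] $|L_i\setminus L|<m$ and $2m\le t\le4m$. For every $t$-set $S\subseteq L$, the graph $G_1$ has a perfect matching between $X$ and $Y\cup S$.
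\item[(b)] Every edge of $G_1$ between $X$ and $Y\cup L$ has a gadget in its system, all of whose edges are free and meet $Q$.
\item[(c)] No edge of $N$ has both ends in $Q$, and $|X\setminus V(N)|\le w_0/4$.
\end{description}
She fixes one gadget for each edge in (b), and the gadget rule comes into force.

\smallskip
\textbf{Stage V:} Red plays $\Sred(U\setminus(X\cup Y\cup L_i),\lambda^2/p)$, then $\Scov(U\setminus(X\cup Y\cup L),L_i)$, and then $\Sred(U\cap L,t)$. Afterwards $U=X\cup Y\cup S$ for a $t$-set $S\subseteq L$.

\smallskip
\textbf{Stage VI:} Red takes a perfect matching of $G_1$ between $X$ and $Y\cup S$. She settles the gadgets of its edges, using at most one ordinary move for each, and stops.

\smallskip
\textbf{Stage M:} Red plays $\Sred(U\setminus(F'\cup F''),\lambda^2/p)$. She splits the remaining set $U\setminus(F'\cup F'')$ into equal parts $S'$ and $S''$. She then claims an edge in every $(v,F'')$-box with $v\in F'\cup S'$, and in every $(v,F')$-box with $v\in F''\cup S''$, and stops.

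\medskip
We now describe the substrategies and verify that they can be followed.

\medskip
\noindent\textbf{\boldmath $\Sred(S,t)$.}
In every call, $S$ consists of uncovered vertices, all vertices outside $S\cup Z$ are covered, and $S$ avoids the set $X$ of Stage IV. Moreover, either $t=\lambda^2/p$, or $S\subseteq L_i$ and $t\ge m$.

While more than $t$ vertices of $S$ are uncovered, Red claims an edge of $G_1$ between two of them and adds it to $M$. Suppose that this becomes impossible. Let $S_0$ be the uncovered part of $S$ at that moment; we say that the call is \emph{stuck at $S_0$}. By (P1),
\begin{equation}\label{eq:stuck}
\text{Blue owns at least $p|S_0|^2/16\ge20|S_0|$ edges of $G_1[S_0]$.}
\end{equation}
Since $e(B)\le n$, we have $|S_0|=o(n)$, and so $M$ has $(1/2-o(1))n$ edges.

From then on Red covers each further pair of vertices in two moves. She takes $m$ uncovered vertices of $S$. By (P2), all but $n/10$ vertices have at least $pm/8$ edges of $G_1$ to them. At most $32n/(pm)=o(n)$ vertices have Blue degree $pm/16$ or more. Hence there is an edge $ab\in M$, disjoint from $Z$ and from all pages, such that each of $a,b$ has three edges of $G_1$ to these $m$ vertices that are not Blue's. Red claims such an edge $ua$. None of the three edges at $b$ lies in a box or a gadget, so Blue takes at most one of them before her next ordinary move. She claims one of them, $bu'$ with $u'\ne u$, and replaces $ab$ by $ua$ and $bu'$ in $M$.

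We call the first move of each such pair \emph{extra}. A call stuck at $S_0$ has at most $|S_0|/2$ extra moves.

\medskip
\noindent\textbf{\boldmath $\Scov(S,F)$.}
In both calls, $F$ is guarded and wholly uncovered, and $S$ is a set of at most $2\lambda^2/p$ uncovered vertices. The set $S$ may meet $F$.

Select an edge that is not Blue's from every $(v,F)$-box with $v\in S$. Since $\lambda^2|S|\le f/100$, property (B1) and Hall's theorem give pairwise disjoint sets $D_v\subseteq F$ of size $\lambda^2$, for $v\in S$, such that all edges from $v$ to $D_v$ are selected. Red now stops guarding $F$. Call $u\in D_v$ \emph{lost} if $u$ is covered or $vu$ is Blue's. At each step Red takes an uncovered $v\in S$ for which $D_v$ has the most lost vertices. She claims $vu$ for some $u\in D_v$ that is not lost, and adds it to $M$.

To see that $u$ exists, note that between one step and the next at most three vertices become lost in the sets other than $D_v$. One is $v$ itself, and at most two are due to Blue's unanswered move. His answered moves lie in gadgets or in boxes of other reservoirs, so they have no effect. Let $v_1,\dots,v_k$ be the vertices taken in the first $k$ steps. Consider the average number of lost vertices in $D_{v_j},\dots,D_{v_k}$ at step $j$. It is zero for $j=1$. From step $j$ to step $j+1$ it grows by at most $3/(k-j)$, because the set that is dropped has the most lost vertices. So at step $k$ the set $D_{v_k}$ has at most $3(1+\ln k)<\lambda^2$ lost vertices, as required.

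\medskip
\noindent\textbf{Stages I--IV.}
Stages I--III can now clearly be followed, and at their end all blocks, as well as $F'$ and $F''$, are uncovered. We claim that at this moment
\begin{equation}\label{eq:traps}
|V(N)\cap U|\ge250m-7w_0-1.
\end{equation}

Suppose that Red claimed $j$ edges of $J$ in Stage III. Each of the other $500m-j$ edges has an end in $U$ that Blue has touched. By Lemma~\ref{lem:waste}$(ii)$, at most $6w_0$ vertices touched by Blue lie outside $V(N)$. Thus $|V(N)\cap U|\ge500m-j-6w_0$.

On the other hand, consider the $2j$ vertices covered in Stage III. All Blue edges at these vertices were claimed during that stage. Each such edge meets only one of them, because $J$ is induced. Every box in which Red has answered contains a Blue star with nine edges, so she has made at most $w_0$ answers. Hence Blue made at most $j+w_0$ moves after her first move of the stage, and at least $j-w_0$ vertices of $V(M)$ are untouched by him. Since it is Red's turn, $e(B)=e(R)\ge|M|$, and Lemma~\ref{lem:waste}$(ii)$ gives
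\begin{equation}\label{eq:N}
|V(N)|\ge2|M|-6w_0 .
\end{equation}
Allowing for the possible vertex outside $V$, we get $|V(N)\cap U|\ge j-7w_0-1$. One of our two bounds implies \eqref{eq:traps}.

Now let $w_0\le\lambda^{10}/p$, and take $Q_0$ from Lemma~\ref{lem:extract}. By \eqref{eq:N}, at most $3|U|+6w_0+1\le13\lambda^{11}/p$ vertices of $V$ are unusable. Call an edge of $G_1[U]$ \emph{spoiled} if its system has at least $r/100$ unusable vertices. The systems are disjoint, so only $O(\lambda^{11}/(pr))=o(m)$ edges are spoiled.

If $|V(N)\cap U|\ge50m$, let $C=V(N)\cap U$. Otherwise \eqref{eq:traps} gives $w_0\ge28m$, and we let $C$ be the set of vertices of $U$ untouched by Blue. In this case $|C|\ge|U|-50m-6w_0\ge50m$, because $|U|\ge3\lambda^{11}/p$. Remove from $C$ the ends of all spoiled edges, and then keep at most one end of each edge of $N$. At least $21m$ vertices remain.

Each remaining vertex has at most one Blue neighbour, and the two together meet blocks of at most two classes. So there is a set $X_0\subseteq C$ of size $7m$ which, together with its Blue neighbours, avoids all blocks of one class. Take the block $Y_i\cup L_i$ given by (P3), and apply Lemma~\ref{lem:prune} to get $X,Y,L$ satisfying (a).

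The edges of $G_1$ between $X$ and $Y\cup L$ are not spoiled and are not Blue's. They are not Red's either, since all her edges in $G_1$ so far have covered ends. So Lemma~\ref{lem:extract} gives (b). Finally, the edges of $N$ that meet $Q_0$ avoid $U$, and either $X\subseteq V(N)$ or $|X|\le7m\le w_0/4$. This gives (c).

\medskip
\noindent\textbf{Stages V and VI.}
The call of $\Scov$ in Stage V is applied to at most $\lambda^2/p+m$ vertices. After it, $U\subseteq X\cup Y\cup L$ and $|U\cap L|\ge f-4\lambda^2/p\ge t$. Since $|U|$ is even, $|U\cap L|$ has the parity of $t$. So the last call of $\Sred$ leaves exactly $t$ vertices of $L$ uncovered.

The substrategies never claim an edge of a gadget and never remove a page from $M$. Therefore Red can follow Stage VI. At its end she owns vertex-disjoint $M$-augmenting paths that pair up all of $U$, and hence she owns a perfect matching.

\medskip
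\noindent\textbf{Stage M.}
The reservoirs $F'$ and $F''$ remain guarded, so Red obtains an edge in each of the required boxes. This takes at most $3f\lambda^4\le4\lambda^9/p\le w_0/4$ ordinary moves. By (B1) and (B2), her graph between $F'\cup S'$ and $F''\cup S''$ satisfies Lemma~\ref{lem:hall} with $a=f/100$. Together with $M$, it contains a perfect matching.

\medskip
\noindent\textbf{Counting the moves.}
Let $g$ be the number of answers under the box rule, and let $\rho$ be the number of extra moves. Let $P$ be the set of Blue's edges that were answered under the gadget rule. Let $\mu$ be the number of ordinary moves spent on boxes in Stage M. Every other ordinary move enlarges $M$ or settles one of the gadgets of Stage VI. Hence Red's total number of moves satisfies
\begin{equation}\label{eq:T}
T\le n/2+g+\rho+|P|+\mu .
\end{equation}
During the first $n$ rounds we have $g\le n/9$, while $\rho$, $|P|$ and $\mu$ are $o(n)$. So Red finishes within the time limit.

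Let $B$ be Blue's graph just before her last move, and put $B^*=B-N-P$. We bound $w(B^*)$ in three ways.
\begin{itemize}
\item $B^*$ contains all edges outside $N$ that Blue owned at the end of Stage III. Hence $w(B^*)\ge w_0$.
\item Each of the $g$ answered boxes contains nine Blue edges. At most one of them is in $N$, and none is in $P$. Hence $w(B^*)\ge7g$.
\item Suppose that a call of $\Sred$ was stuck at $S_0$. Of the edges in \eqref{eq:stuck}, at most $|S_0|/2$ are in $N$. None is in $P$, since every edge of $P\cap G_1$ meets $X$. So $w(B^*)\ge19|S_0|$. There are at most three calls, and hence $\rho\le w(B^*)/10$.
\end{itemize}
Since $\frac17+\frac1{10}+\frac14<1$, it follows that
\begin{equation}\label{eq:Bstar}
g+\rho+w_0/4\le w(B^*).
\end{equation}

If Red played Stage M, then $P=\emptyset$ and $\mu\le w_0/4$. So \eqref{eq:T} and \eqref{eq:Bstar} give $T\le n/2+w(B)$.

Otherwise $\mu=0$. Let $B'$ consist of $P$ and the edges of $N$ that meet $Q$. By (b), every edge of $B'$ meets $Q$, so $\nu(B')\le|Q|$. By (c), $e(B')\ge|P|+|Q|-w_0/4$. Therefore $w(B')\ge|P|-w_0/4$. The graphs $B'$ and $B^*$ are edge-disjoint, so
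\[
w(B)\ge w(B')+w(B^*)\ge|P|+g+\rho .
\]
Again $T\le n/2+w(B)$. In both cases Red wins by Lemma~\ref{lem:waste}$(iii)$.
\end{proof}

\section{Proof of Theorem \ref{thm:sprint}}

\begin{proof}[Proof of $(i)$]
Red follows the strategy of Section~\ref{sec:main}, except that she claims a threat as soon as one is available on her turn. While $B$ is a matching, the box rule is never used and no call of $\Sred$ is stuck. Also $w_0=0$, so $Q\subseteq V(N)$, and Blue cannot play in a gadget while keeping $B$ a matching.

Hence, if Blue's first $n/2-2$ edges form a matching, so do Red's first $n/2-1$ edges. At that point one gadget of Stage VI is left, and its live edge is a threat. Whenever Blue claims the live edge, Red's answer wins or creates a new threat. If he plays elsewhere, she wins at once.
\end{proof}

\begin{proof}[Proof of $(ii)$]
For a graph $H$, let $\varphi(H)=3|V(H)|-2e(H)$. For fixed $v$ and $c<3v$, the expected number of $v$-vertex subgraphs of $G$ with $\varphi\le c$ is $O(n^{c/3-\varepsilon(3v-c)/2})$. So there is an even constant $v_0$ for which w.h.p.\ the following hold.
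\begin{description}
\item[(1)] No subgraph with exactly $v_0$ vertices has $\varphi\le4$.
\item[(2)] No nonempty subgraph with at most $3v_0$ vertices has $\varphi\le0$.
\item[(3)] At most $n^{2/3}$ nonempty subgraphs with at most $v_0$ vertices have $\varphi\le2$.
\end{description}
Call the inclusion-minimal subgraphs among those in (3) \emph{cores}. We may assume that Red's graph is a matching during her first $n/2-1$ moves. We show first that Blue can claim an edge in every core, and then that a sprint needs a core which he has missed.

Every nonempty proper subgraph of a core has $\varphi\ge3$. So if a subgraph $H$ shares a vertex with a core $K$ but does not contain it, then
\[
\varphi(H\cup K)=\varphi(H)+\varphi(K)-\varphi(H\cap K)\le\varphi(H)-1 .
\]
Thus, if two distinct cores $K,K'$ meet, then $\varphi(K\cup K')\le1$, and by (2) every core meeting $K\cup K'$ is contained in it. By minimality, such a core meets both $K$ and $K'$. The cores therefore fall into vertex-disjoint clusters. In each cluster, any two distinct cores meet and their union is the whole cluster.

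For every core $K$ and every vertex $u$, the graph $K-u$ contains two adjacent edges. Indeed, otherwise $e(K)\le\frac32(|V(K)|-1)$ and $\varphi(K)\ge3$. Red owns at most one of these two edges. Blue treats the clusters one by one. In each he first claims a free edge $e$ of some core. At most one core $K$ of the cluster does not contain $e$. By (2), the edge $e$ has at most one end in $K$, so Blue can next claim a free edge of $K$ disjoint from $e$. In this way he claims an edge of every core, using at most $2n^{2/3}$ independent edges.

Suppose that Red nevertheless wins by a sprint. Let $M$ consist of her first $n/2-1$ edges, let $x,y$ be the uncovered vertices, and let $c_1,c_2,\dots$ be her later moves. The only threat after $M$ is $e_0=xy$. Since Blue always claims a threat, there is a first $k\ge1$ such that two threats $e_k,e_k'$ exist after $c_k$. For $1\le i<k$, let $e_i$ be the unique threat after $c_i$; Blue claims it.

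For $0\le i\le k$, choose an $M$-augmenting path $P_i$ in $M+c_1+\dots+c_i+e_i$, and let $H_i=P_0\cup\dots\cup P_i$. For $i\ge1$, the path $P_i$ contains $e_i$, because Red has not yet won. It also contains $c_i$, because $e_i$ was not a threat one move earlier. These are its only edges outside $M\cup H_{i-1}$. The set $V(H_{i-1})$ consists of $x$, $y$ and the ends of the edges of $M\cap H_{i-1}$. So any other edge of $M$ on $P_i$ must lie directly between $c_i$ and $e_i$.

It follows that $H_i$ arises from $H_{i-1}$ by adding either two vertices and three edges, or no vertex and two edges. Since $\varphi(H_0)=4$, every $H_i$ has $\varphi\le4$. By (1), $H_k$ has fewer than $v_0$ vertices. An augmenting path for $e_k'$ has only one edge outside $M\cup H_k$, so it uses no new vertex. Hence $\varphi(H_k+e_k')\le2$, and $H_k+e_k'$ contains a core. But each edge of this graph is Red's, or was free after Blue's opening. This is a contradiction.
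\end{proof}

\section{Concluding remarks}

We have shown that Red wins the perfect matching game on $G(n,p)$ down to $p=n^{-2/3+\varepsilon}$. The question of Ferber and Pfister concerns all $p\ge(\ln n+\omega(1))/n$, and this range needs a small correction. If $n$ is even and $p\le(\ln n+\ln\ln n-\omega(1))/n$, then w.h.p.\ the board has an isolated vertex or two distinct pendant edges. In the latter case Blue claims a pendant edge in his first move, so in neither case can Red win. In view of \cite{BFHK}, the natural question is whether Red wins for all $p\ge(\ln n+\ln\ln n+\omega(1))/n$.

This remains open. By Theorem~\ref{thm:sprint}$(ii)$, below $n^{-2/3-\varepsilon}$ Red cannot simply build a matching and then force the win by consecutive threats. We expect that a winning strategy there would have to slow Blue down as well.

It would also be interesting to know whether gadgets of this kind can be used in the Hamiltonicity game, for which a winning strategy with constant $p$ is announced in \cite{FP}.

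\end{document}
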